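\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bse}{{\bf e}}
\newcommand{\x}{{\bf x}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cS}{{\mathcal{S}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Halton-type sequences]{Halton-type sequences without the Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niederreiter and Yeo showed that their Halton-type sequences from a global function field of genus $g$ are
$(g,\bse,s)$-sequences. A short elementary proof of this theorem, in full generality, is given. The three applications of the
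Riemann-Roch theorem in the original proof are replaced by one application of the pigeonhole principle. The genus enters only
through its definition.
\end{abstract}

\maketitle

\section{Introduction} \label{se1}

Quasi-Monte Carlo integration calls for sequences that fill the unit cube evenly. For a sequence $\cS$ of points
$\x_0,\x_1,\ldots$ in $[0,1]^s$, evenness is measured by the \emph{star discrepancy}
$$
D_N^*(\cS)=\sup_J \left| \frac{\#\{0 \le n < N : \x_n \in J\}}{N} - \lambda_s(J) \right|,
$$
where $J$ runs through the subintervals of the cube anchored at the origin and $\lambda_s$ is the volume. One speaks of a
\emph{low-discrepancy sequence} when $D_N^*(\cS)=O(N^{-1}(\log N)^s)$.

The classical example is due to Halton~\cite{Ha}. Its $n$th point is obtained by reflecting, about the radix point, the digits of
$n$ in $s$ pairwise coprime bases. Two facts explain its good distribution. By the Chinese remainder theorem, prescribing the
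leading digits of all coordinates amounts to prescribing $n$ modulo a single integer $M$. By division with remainder, any $M$
consecutive integers meet every residue class modulo $M$.

Tezuka~\cite{T93} carried Halton's construction over to polynomials over a finite field. Versions for global function fields
were given by Levin~\cite{L10} and by Niederreiter and Yeo~\cite{NY}. The main theorem of~\cite{NY} states that the sequences
defined there are $(g,\bse,s)$-sequences, where $g$ is the genus and $\bse$ lists the degrees of the places that serve as bases.
Its proof rests on the Riemann-Roch formula
\begin{equation} \label{eqrr}
\ell(D)=\deg(D)+1-g \qquad \mbox{for all divisors $D$ with } \deg(D) \ge 2g-1,
\end{equation}
whose standard derivation passes through adeles, Weil differentials, canonical divisors, and the duality theorem (see
\cite[Section~1.5]{St}). Levin's later extension of the construction \cite[Section~3.3]{L19} is based on~\eqref{eqrr} as well.
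For Sobol'-type sequences built from polynomials, hence in genus $0$, a short proof of the distribution properties was recently
given by Hofer~\cite{Ho}.

We show here that~\eqref{eqrr} is not needed, and that Halton's two-step argument works in every genus. Division with remainder
cancels the leading term of a function by subtracting a multiple of the modulus. In genus $g$, the required multiplier may fail
to exist, because up to $g$ pole orders do not occur. But if we have $g+1$ elements of an ideal with different pole orders to
choose from, then one of them will do. This way of counting is borrowed from coding theory~\cite{HLP,KP}, and the closest
earlier statement is a theorem of Bras-Amor\'os, Lee, and Vico-Oton~\cite{BLV} on numerical semigroups (see Remark~\ref{re3}).

Sections~\ref{se2} and~\ref{se3} recall the definitions and the construction. The proof is given in Section~\ref{se4}, and
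Section~\ref{se5} records the resulting discrepancy bound.

\section{Background on $(u,\bse,s)$-sequences} \label{se2}

The following notions are due to Tezuka~\cite{T13}. As in~\cite{NY}, we take them in the slightly stronger form of Hofer and
Niederreiter~\cite{HN}. Fix integers $b \ge 2$, $s \ge 1$, and $u \ge 0$, and a tuple $\bse=(e_1,\ldots,e_s)$ of positive
integers. Put $Z_b=\{0,1,\ldots,b-1\}$ and $\N_0=\{0,1,\ldots\}$.

\begin{definition} \label{de1}
Let $m \ge u$ be an integer. A family of $b^m$ points in $[0,1)^s$ is a \emph{$(u,m,\bse,s)$-net in base $b$} if, whenever
$d_1,\ldots,d_s \in \N_0$ satisfy $e_i \mid d_i$ for all $i$ and $d:=d_1+\cdots+d_s \le m-u$, each of the $b^d$ intervals
\begin{equation} \label{eqi}
J=\prod_{i=1}^s \left[a_ib^{-d_i},(a_i+1)b^{-d_i}\right), \qquad a_i \in \{0,1,\ldots,b^{d_i}-1\},
\end{equation}
contains exactly $b^{m-d}$ members of the family.
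\end{definition}

If the coordinates of $\x \in [0,1]^s$ are given by expansions in base $b$, then $[\x]_{b,m}$ denotes the point obtained by keeping
the first $m$ digits of each. Expansions ending in an infinite string of digits $b-1$ are admitted.

\begin{definition} \label{de2}
Points $\x_0,\x_1,\ldots$ of $[0,1]^s$ form a \emph{$(u,\bse,s)$-sequence in base $b$} if the block
$([\x_n]_{b,m})_{kb^m \le n < (k+1)b^m}$ is a $(u,m,\bse,s)$-net in base $b$ for every $k \in \N_0$ and every integer $m>u$.
\end{definition}

For $\bse=(1,\ldots,1)$ and $u=t$, these are the familiar $(t,m,s)$-nets and $(t,s)$-sequences, which go back to~\cite{N87}.

\section{The construction} \label{se3}

We describe the sequences of~\cite{NY}, using the language of~\cite{St}. Let $F$ be a global function field whose full constant
field is $\F_q$. A place $P$ has a valuation $\nu_P$ and a residue class field $F_P$, and a divisor $D$ has an associated space
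$\cL(D)$ of dimension $\ell(D)$ over $\F_q$. The \emph{genus} of $F$ is, by definition (see \cite[Section~1.4]{St}),
\begin{equation} \label{eqg}
g=\max_D \, (\deg(D)+1-\ell(D)).
\end{equation}
Let $P_\infty,P_1,\ldots,P_s$ be distinct places of degrees $1,e_1,\ldots,e_s$, respectively, and let $O_F$ be the ring of all
$f \in F$ having no pole outside $P_\infty$.

First we enumerate $O_F$. It is the union of the spaces $\F_q=\cL(0) \subseteq \cL(P_\infty) \subseteq \cdots$, whose dimensions
grow by at most $1$ at a time because $\deg(P_\infty)=1$. Take a basis $v_0,v_1,\ldots$ of $O_F$ whose first $\ell(nP_\infty)$
members span $\cL(nP_\infty)$ for every $n \in \N_0$. Take also a bijection $\eta: Z_q \to \F_q$ with $\eta(0)=0$, and put
\begin{equation} \label{eqf}
f_n=\sum_{r \ge 0} \eta(n_r)v_r \qquad \mbox{for } n=\sum_{r \ge 0} n_rq^r \in \N_0, \quad n_r \in Z_q.
\end{equation}

Next we attach digits to the elements of $O_F$. The sets $\wp_i=P_i \cap O_F$ are distinct maximal ideals of $O_F$, with
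$O_F/\wp_i=F_{P_i}$ of order $q^{e_i}$ (see \cite[Proposition~3.2.9]{St} or Remark~\ref{re1}). Choose $z_i \in O_F$ with
$\nu_{P_i}(z_i)=1$. The \emph{digits} $f_{i,j} \in F_{P_i}$ of $f \in O_F$ at $P_i$ are the coefficients of the local expansion
$$
f=\sum_{j \ge 0} f_{i,j}z_i^j .
$$
In this series each residue class stands for a fixed representative, which may be taken in $F$ or in its completion at $P_i$.

For $l \in \N_0$, consider the ideal $I_i(l)=\{f \in O_F : \nu_{P_i}(f) \ge l\}$. Just as for integers, the first $l$ digits give
a bijection
\begin{equation} \label{eqd}
O_F/I_i(l) \to (F_{P_i})^l, \qquad f+I_i(l) \mapsto (f_{i,0},\ldots,f_{i,l-1}).
\end{equation}
Indeed, if the digits of $f$ and $f'$ first differ at index $j$, then $\nu_{P_i}(f-f')=j$, so the map is well defined and
injective. It is surjective because the digits can be adjusted one after another: adding $cz_i^j$ with $c \in O_F$ adds the class
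of $c$ to the digit of index $j$ and preserves the earlier digits.

Finally, choose any bijections $\sigma_i: F_{P_i} \to Z_{q^{e_i}}$. The \emph{Halton-type sequence} is given by
\begin{equation} \label{eqc}
\x_n=\phi(f_n) \quad \mbox{for } n \in \N_0, \qquad \mbox{where} \quad
\phi(f)=\Big(\sum_{j \ge 0} \sigma_i(f_{i,j})\,q^{-e_i(j+1)}\Big)_{1 \le i \le s}.
\end{equation}
Truncations refer to these expansions, each $\sigma_i(f_{i,j})$ being written as $e_i$ digits in base $q$.

\begin{remark} \label{re1}
The construction itself does not depend on~\eqref{eqrr} either. The quantity $\deg(D)+1-\ell(D)$ is nondecreasing in $D$ and
depends only on the class of $D$. If it equals $g$ at $D_0$, then it equals $g$ whenever $\deg(D) \ge \deg(D_0)+g$, since
then $\ell(D-D_0) \ge 1$ by~\eqref{eqg}. This is Riemann's theorem \cite[Theorem~1.4.17]{St}. For large $n$, the space
$\cL(nP_\infty)/\cL(nP_\infty-P_i)$ therefore has dimension $e_i$, which gives $O_F/\wp_i=F_{P_i}$. Likewise,
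$\cL(nP_\infty-P_i) \ne \cL(nP_\infty-P_i-P_j)$, which provides $z_i$ when $j=i$ and shows that $\wp_i \ne \wp_j$ when $j \ne i$.
\end{remark}

\section{The main result} \label{se4}

Let $V_m$ be the span of $v_0,\ldots,v_{m-1}$. For nonzero $f \in O_F$, let $\rho(f)=-\nu_{P_\infty}(f) \in \N_0$ be its
\emph{pole order}. It behaves like the degree of a polynomial: we have $\rho(hf)=\rho(h)+\rho(f)$ and
$\rho(v_0)<\rho(v_1)<\cdots$, and the elements of pole order $\rho(v_r)$ are exactly those of $V_{r+1} \setminus V_r$. An element
of $\N_0$ that is not a pole order is called a \emph{gap}. For every $n$, the number of pole orders among $0,1,\ldots,n$ is
$\ell(nP_\infty)$, which is at least $n+1-g$ by~\eqref{eqg}. Hence \emph{there are at most $g$ gaps}.

The following lemma plays the part of division with remainder.

\begin{lemma} \label{le1}
If $I$ is an ideal of $O_F$ of finite codimension $d$ over $\F_q$, then $V_m+I=O_F$ for all $m \ge g+d$.
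\end{lemma}

\begin{proof}
Let $r \ge m$. The space $V_{r+1} \cap I$ has dimension at least $r+1-d \ge g+1$. By Gaussian elimination, it contains nonzero
elements $w_0,\ldots,w_g$ with distinct pole orders. The $g+1$ distinct nonnegative integers $\rho(v_r)-\rho(w_j)$ cannot all be
gaps, so $\rho(hw_j)=\rho(v_r)$ for some $j$ and some nonzero $h \in O_F$. Thus $hw_j$ lies both in $I$ and in
$V_{r+1} \setminus V_r$, whence $V_{r+1}+I=V_r+I$. As this holds for all $r \ge m$, the space $V_m+I$ contains every $V_r$.
\end{proof}

\begin{theorem}[Niederreiter and Yeo] \label{th1}
Let $g$ be the genus of $F$ and let $\bse=(\deg(P_1),\ldots,\deg(P_s))$. Then~\eqref{eqc} defines a $(g,\bse,s)$-sequence in
base $q$.
\end{theorem}

\begin{proof}
Fix $k \in \N_0$, $m>g$, and $d_i=e_il_i$ with $l_i \in \N_0$ and $d=d_1+\cdots+d_s \le m-g$. Since $d_i \le m$, the point
$[\phi(f)]_{q,m}$ lies in the interval~\eqref{eqi} with $b=q$ and
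$$
a_i=\sum_{j=0}^{l_i-1} \sigma_i(f_{i,j})\,q^{e_i(l_i-1-j)} \qquad \mbox{for } 1 \le i \le s.
$$
By~\eqref{eqd}, this formula matches the $q^{d_i}$ values of $a_i$ with the classes of $f$ modulo $I_i(l_i)$. The ideals
$I_i(l_i) \supseteq \wp_i^{l_i}$ are pairwise comaximal. By the Chinese remainder theorem, the $q^d$ intervals thus correspond
one-to-one to the classes of $f$ modulo $I=\bigcap_i I_i(l_i)$. In particular, $I$ has codimension $d$.

By Lemma~\ref{le1}, the linear map $V_m \to O_F/I$ is onto. So every class contains exactly $q^{m-d}$ elements of $V_m$, and
hence of any translate of $V_m$. By~\eqref{eqf}, the $f_n$ with $kq^m \le n<(k+1)q^m$ run once through the translate
$f_{kq^m}+V_m$. Each interval therefore receives exactly $q^{m-d}$ points of the block.
\end{proof}

The value of $t$ obtained in~\cite{NY} now follows by a rounding argument (compare~\cite{HN}).

\begin{corollary} \label{co1}
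With $t=g+\sum_{i=1}^s (e_i-1)$, formula~\eqref{eqc} defines a $(t,s)$-sequence in base $q$.
\end{corollary}

\begin{proof}
Let $m>t$, and let $J$ be an interval~\eqref{eqi} with $b=q$ and arbitrary $d_i \in \N_0$ of sum at most $m-t$. Rounding each
$d_i$ up to a multiple of $e_i$ gives a sum of at most $m-g$. Hence $J$ is a disjoint union of intervals covered by
Theorem~\ref{th1}, and it receives $q^m\lambda_s(J)$ points of each block.
\end{proof}

\begin{remark} \label{re2}
The passage from intervals to congruences, and from there to the fibers of a linear map, is common to our proof and that
of~\cite{NY}. The difference lies in the counting. In~\cite{NY}, formula~\eqref{eqrr} is used to identify $V_m$ with
$\cL((m+g-1)P_\infty)$, to prove surjectivity, and to find the size of the kernel. That formula carries the weight of the
argument: for $D=(m+g-1)P_\infty-\sum_i l_iP_i$ it says precisely that the interval at the origin receives $q^{m-d}$ points of
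the first block. The proof above neither identifies $V_m$ in this way nor computes $\ell(D)$. It uses the genus only through the
inequality $\ell(nP_\infty) \ge n+1-g$.
\end{remark}

\begin{remark} \label{re3}
The count in Lemma~\ref{le1} is a variant of the classical pigeonhole proof that a numerical semigroup with $g$ gaps contains
every integer $\ge 2g$. Such counts underlie the Feng-Rao bound and the treatment of one-point codes without the Riemann-Roch
theorem; see Kirfel and Pellikaan~\cite{KP} and H{\o}holdt, van Lint, and Pellikaan \cite[Theorem~5.24]{HLP}. It is shown in
\cite[Theorem~3]{BLV} that an ideal of such a semigroup which omits $d$ of its elements contains every integer $\ge d+2g$.
Lemma~\ref{le1} is the counterpart of this result for ideals of $O_F$, and we claim no novelty for the idea behind it. Our
contribution is to observe that the direct argument above suffices for Theorem~\ref{th1}.
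\end{remark}

\section{Discrepancy bounds} \label{se5}

According to Tezuka~\cite{T13}, every $(u,\bse,s)$-sequence $\cS$ in base $b$ satisfies
$$
D_N^*(\cS) \le \frac{b^u}{s!} \Big(\prod_{i=1}^s \frac{\lfloor b^{e_i}/2 \rfloor}{e_i \log b}\Big) \frac{(\log N)^s}{N}
+O\Big(\frac{(\log N)^{s-1}}{N}\Big) \qquad \mbox{for } N \ge 2,
$$
with an implied constant that does not depend on $N$. By Theorem~\ref{th1}, this applies to the sequence~\eqref{eqc} with $b=q$
and $u=g$. Thus the corresponding bound in \cite[Section~5]{NY}, and with it the low-discrepancy property of Halton-type
sequences, is also obtained without the Riemann-Roch theorem. For even $q$, a smaller leading constant is given in~\cite{T14}.

\end{document}
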